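\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Representation Rigidity]{Markov Random Words, Tandem Queues and a Short Proof of Representation Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
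Longest weakly increasing subsequences of Markov random words lead to last-passage functionals of correlated Brownian motions. Houdr\'e and Kidonakis proved that such a functional, conditioned on an arbitrary endpoint, is distributed as the largest eigenvalue of a Hermitian matrix with that diagonal and independent Gaussian off-diagonal entries exactly when the projected covariance is isotropic and the variances match it. We give a short proof of this theorem. Necessity follows by comparing the exact means of a stationary Brownian queue and of two such queues in tandem. The argument applies to every random Hermitian matrix and to degenerate covariances. Sufficiency follows from one application of It\^o's formula, with no use of the RSK correspondence.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a continuous path $w:[0,1]\to\RR^M$ with $w(0)=0$, let
\begin{equation}\label{eq:LPP}
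\begin{aligned}
\LL(w)&:=\max_{0=t_0\le t_1\le\cdots\le t_M=1}\ \sum_{i=1}^M\bigl(w_i(t_i)-w_i(t_{i-1})\bigr)\\
&\phantom{:}=w_M(1)+\max_{0\le t_1\le\cdots\le t_{M-1}\le1}\ \sum_{i=1}^{M-1}(w_i-w_{i+1})(t_i).
\end{aligned}
\end{equation}
Houdr\'e and Litherland \cite{HL} showed that, for an irreducible aperiodic Markov chain on $M$ ordered letters with uniform stationary distribution, the fluctuations of the length of the longest weakly increasing subsequence converge in law to $\LL(B)$. Here $B$ is a centered Brownian motion whose covariance matrix $\Sigma$ depends on the chain. For iid uniform letters, the limit is a multiple of the largest eigenvalue of a traceless GUE matrix \cite{TW}, and Kuperberg \cite{Kuperberg} raised the question of what happens for Markov letters.

The underlying identity is due to Baryshnikov \cite{Baryshnikov} and to Gravner, Tracy and Widom \cite{GTW}: when $\Sigma=I$, the variable $\LL(B)$, which arose in queueing theory \cite{GW}, has the law of the largest GUE eigenvalue. Other proofs, and extensions to minors and to drifts, can be found in \cite{OY,BBO,Warren,FF,BGH}.

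Houdr\'e and Kidonakis \cite{HK} determined how far this identity extends to correlated components when the endpoint is prescribed. Let $\one=(1,\dots,1)^T$, let $Q=I-\frac1M\one\one^T$, let $\beta(t)=B(t)-tB(1)$, and for $d\in\RR^M$ set
\[
L_\Sigma(d):=\LL\bigl(t\mapsto td+Q\beta(t)\bigr)=\LL\bigl(t\mapsto td+\beta(t)\bigr).
\]
The two expressions agree because $\beta-Q\beta$ has equal coordinates and vanishes at time $1$. We say that a random $M\times M$ Hermitian matrix $H=(h_{ij})$ \emph{represents} $\Sigma$ if
\begin{equation}\label{eq:rep}
L_\Sigma(d)\eqd\lmax\bigl(\diag(d)+H\bigr)\qquad\text{for every }d\in\RR^M,
\end{equation}
where $\eqd$ denotes equality in law. The rigidity theorem \cite[Theorem 4.6]{HK} assumes that $Q\Sigma Q$ is positive definite on $\one^\perp$, and that $H$ has zero diagonal and independent circular Gaussian entries $h_{ij}\sim N(0,v_{ij})_\CC$, $i<j$, with $\EE|h_{ij}|^2=v_{ij}$. It asserts that $H$ represents $\Sigma$ if and only if, for some $c>0$, one has $Q\Sigma Q=cQ$ and $v_{ij}=c$ for all $i<j$. Our purpose is to give a simpler proof of this result, which is contained in Theorem~\ref{thm:main} below.

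For necessity, we follow \cite{HK} in passing to two and three letters and in reversing time. There, the three-letter case is settled by expanding the expectations of both sides of \eqref{eq:rep} at $d=(0,0,-r)$ up to an error $o(1/r)$. This calls for a uniform integrability estimate on each side, and independence is used to remove a term containing $h_{12}\overline{h_{13}}h_{23}$. We instead penalize all the letters but one, and take a limit in law before taking any expectation. The Brownian side becomes the stationary content of a tandem queue, and the matrix side becomes a linear combination of the $|h_{iM}|^2$. The means are then known exactly, and no product of distinct entries appears. As a result, isotropy is necessary for \emph{every} random Hermitian matrix $H$ and every positive semidefinite $\Sigma$.

For sufficiency, \cite{HK} relies on the theorem of \cite{BGH} on GUE minors, whose proof combines the RSK correspondence, Gelfand--Tsetlin patterns and a discrete approximation. We observe that it is enough to know the law of the last-passage time with drifts. That law is known (see \cite{BBO,FF}), but we derive it in full, so that no identity between last passage and random matrices is assumed. The derivation uses the determinantal martingale of Warren \cite[Proposition 8]{Warren}, in the form with drifts given by Ferrari, Spohn and Weiss \cite[Proposition 4.1]{FSW}; a related computation for the exclusion process appears in \cite{RS}. Our only change is to choose smooth terminal data for which the determinant has a single nonzero term. This removes the small-time analysis of the transition density and the verification of its total mass.

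Section~2 proves the representation in the isotropic case. Section~3 derives the queueing identity, proves the rigidity theorem, and ends with a remark on related questions.

\section{Isotropic Covariances and the Largest-Eigenvalue Representation}

In this section we identify the last-passage time of independent Brownian motions with arbitrary drifts, and then recover the conditional identity \eqref{eq:rep} by varying the drifts.

Let $\phi$ be the standard normal density and let $\Delta(y)=\prod_{i<j}(y_i-y_j)=\det[y_i^{M-k}]_{k,i}$. Let $G$ be an $M\times M$ GUE matrix, with $N(0,1)$ diagonal entries and $N(0,1)_\CC$ entries above the diagonal, all independent. Fix $\mu\in\RR^M$ with distinct coordinates. We use one fact from random matrix theory \cite[Proposition 1.1 and its proof]{Johansson}: the ordered eigenvalues of $\diag(\mu)+G$ have density $\Delta(y)\det[\phi(y_i-\mu_j)]/\Delta(\mu)$ on $\{y_1>\cdots>y_M\}$. Andr\'eief's identity (see \cite{Forrester}),
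\[
\int_{y_1>\cdots>y_M}\det[p_k(y_i)]\det[q_j(y_i)]\,dy=\det\Bigl[\int_\RR p_kq_j\Bigr],
\]
valid when all the products $p_kq_j$ are integrable, then gives
\begin{equation}\label{eq:cdf}
\PP\bigl(\lmax(\diag(\mu)+G)\le x\bigr)=\frac1{\Delta(\mu)}\det\Bigl[\int_{-\infty}^xy^{M-k}\phi(y-\mu_j)\,dy\Bigr]_{k,j=1}^M.
\end{equation}
We first show that the last-passage time has the same distribution function.

\begin{prop}\label{prop:drift}
Let $W$ be a Brownian motion in $\RR^M$ started at $0$, with identity covariance and drift $\mu$. Then $\LL(W)\eqd\lmax(\diag(\mu)+G)$.
\end{prop}

\begin{proof}
Set $Z_1=W_1$ and, for $2\le k\le M$,
\[
Z_k=W_k+\ell_k,\qquad \ell_k(t)=\max_{0\le s\le t}\bigl(Z_{k-1}(s)-W_k(s)\bigr).
\]
Then $Z_1\le\cdots\le Z_M$ and $Z_M(1)=\LL(W)$. Each $\ell_k$ is continuous and nondecreasing, and increases only when $Z_k=Z_{k-1}$.

\smallskip
\emph{Terminal data.} Fix $x\in\RR$ and $0<\eps<1$, and put $x_j=x+j\eps$. For $1\le j\le M$, choose a smooth $f_j:\RR\to[0,1]$ equal to $1$ on $(-\infty,x_{j-1}]$ and to $0$ on $[x_j,\infty)$. Let
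\[
D_k=\prod_{l=k+1}^M(\partial-\mu_l),
\]
where $\partial$ denotes differentiation, and let $g_j$ be the solution of $D_jg_j(y)=e^{\mu_jy}f_j(y)$ that vanishes on $[x_j,\infty)$. We claim that
\begin{equation}\label{eq:terminal}
\det\bigl[e^{-\mu_kz_k}D_kg_j(z_k)\bigr]_{k,j}=\prod_{k=1}^Mf_k(z_k)\qquad\text{whenever }z_1\le\cdots\le z_M.
\end{equation}
The $(k,j)$ entry vanishes unless $z_k<x_j$. If $k<j$, it also vanishes unless $z_k>x_{j-1}$, because then $D_kg_j=\prod_{k<l<j}(\partial-\mu_l)(e^{\mu_jy}f_j')$. Given a permutation $\sigma\ne\mathrm{id}$, let $k$ be the least index that it moves, so that $\sigma(k)>k$ and $m:=\sigma^{-1}(k)>k$. If the entries $(k,\sigma(k))$ and $(m,k)$ were both nonzero, we would have $z_k>x_{\sigma(k)-1}\ge x_k>z_m$, which is impossible. So only the identity permutation contributes, and \eqref{eq:terminal} follows.

\smallskip
\emph{The martingale.} For $0\le t\le1$, let $u_j(t,y)=\int g_j(y+s\sqrt{1-t})\phi(s)\,ds$, which solves $(\partial_t+\frac12\partial_y^2)u_j=0$, and let
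\[
U(t,z)=\det\bigl[e^{(t-1)\mu_k^2/2-\mu_kz_k}D_ku_j(t,z_k)\bigr]_{k,j}.
\]
Row $k$ depends only on $(t,z_k)$ and is annihilated by $\partial_t+\frac12\partial_{z_k}^2+\mu_k\partial_{z_k}$. Hence
\[
\partial_tU+\sum_{k=1}^M\Bigl(\frac12\partial_{z_k}^2+\mu_k\partial_{z_k}\Bigr)U=0.
\]
For $k\ge2$, applying $\partial_{z_k}$ replaces $D_k$ by $D_{k-1}$ in row $k$. When $z_k=z_{k-1}$, the new row is proportional to row $k-1$, so $\partial_{z_k}U=0$ there. Thus both the $dt$ terms and the $d\ell_k$ terms vanish in It\^o's formula for $U(t,Z(t))$.

Each $g_j$ is smooth, vanishes near $+\infty$, and is a linear combination of exponentials near $-\infty$. So $U$ is smooth up to $t=1$, and its derivatives grow at most exponentially in $z$. Since $\max_{t\le1}\|Z(t)\|$ has all exponential moments, $U(t,Z(t))$ is a martingale. By \eqref{eq:terminal},
\begin{equation}\label{eq:mart}
\EE\prod_{k=1}^Mf_k(Z_k(1))=e^{-\|\mu\|^2/2}\det\Bigl[\int(D_kg_j)\phi\Bigr]=e^{-\|\mu\|^2/2}\det\Bigl[\int y^{M-k}g_j(y)\phi(y)\,dy\Bigr].
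\end{equation}
In the last step, integration by parts turns $D_k$ into multiplication by a monic polynomial of degree $M-k$, and row operations remove the lower-order terms.

\smallskip
\emph{Removing the smoothing.} Let $\eps\downarrow0$. The left side of \eqref{eq:mart} lies between $\PP(\LL(W)\le x)$ and $\PP(\LL(W)\le x+M\eps)$, so it tends to the former. On the right, $g_M(y)=e^{\mu_My}f_M(y)$, and for $j<M$ variation of constants gives
\[
g_j(y)=\int_y^\infty K_j(y-s)e^{\mu_js}f_j(s)\,ds,
\]
where $K_j$ is a linear combination of exponentials that does not depend on $\eps$. Therefore $|g_j(y)|\le Ce^{C|y|}$ uniformly in $\eps$, and $g_j$ converges pointwise to a function that vanishes on $(x,\infty)$ and solves $D_jg=e^{\mu_jy}$ on $(-\infty,x)$. On that half-line, the limit is $e^{\mu_jy}/\prod_{l>j}(\mu_j-\mu_l)$ plus a linear combination of the $e^{\mu_ly}$, $l>j$, which column operations remove. Since $e^{\mu_jy-\mu_j^2/2}\phi(y)=\phi(y-\mu_j)$, dominated convergence shows that the right side of \eqref{eq:mart} tends to the right side of \eqref{eq:cdf}.
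\end{proof}

Prescribing the endpoint now amounts to inverting a Laplace transform in $\mu$.

\begin{cor}\label{cor:suff}
Let $Q\Sigma Q=cQ$ with $c\ge0$, and let $H$ have zero diagonal and independent entries $h_{ij}\sim N(0,c)_\CC$, $i<j$. Then $H$ represents $\Sigma$.
\end{cor}

\begin{proof}
If $c=0$, both sides of \eqref{eq:rep} equal $\max_id_i$. Otherwise, since the law of $Q\beta$ depends only on $Q\Sigma Q$, we may rescale and take $\Sigma=I$ and $c=1$. For a bounded continuous $F$, the function
\[
\psi(d)=\EE F\bigl(L_I(d)\bigr)-\EE F\bigl(\lmax(\diag(d)+H)\bigr)
\]
is bounded and continuous. The endpoint $W(1)$ has law $N(\mu,I)$ and is independent of the standard bridge $W(t)-tW(1)$. The diagonal of $\diag(\mu)+G$ also has law $N(\mu,I)$, and is independent of the off-diagonal part, which is distributed as $H$. Proposition~\ref{prop:drift} therefore gives
\[
\int_{\RR^M}\psi(y)e^{-\|y\|^2/2}e^{\langle\mu,y\rangle}\,dy=0
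\]
for all $\mu$ with distinct coordinates, and by continuity for all $\mu$. Uniqueness of the Laplace transform and continuity of $\psi$ yield $\psi\equiv0$.
\end{proof}

\section{Tandem Queues and Representation Rigidity}

We turn to necessity, which does not depend on Section~2. From now on, $\Sigma$ is any positive semidefinite matrix and $H$ is any random Hermitian matrix. In particular, no moments of $H$ are assumed to exist.

The first lemma collects the reductions made in \cite{HK}. A single argument covers both sides of \eqref{eq:rep}, because each is a maximum over a compact set.

\begin{lemma}\label{lem:restrict}
Suppose that $H$ represents $\Sigma$. Let $S\subset\{1,\dots,M\}$ be nonempty, listed in either increasing or decreasing order, and let $H_S$ and $\Sigma_S$ be the corresponding principal submatrices. Then $H_S$ represents $\Sigma_S$. In particular, $H$ has zero diagonal almost surely.
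\end{lemma}

\begin{proof}
If $g$ and $p\ge0$ are continuous on a compact set and $p$ has a zero, then
\[
\max(g-rp)\longrightarrow\max_{\{p=0\}}g\qquad\text{as }r\to\infty.
\]
Indeed, the left side is at least the right side, and its maximizers satisfy $rp\le2\|g\|_\infty$, so they accumulate only on $\{p=0\}$. Now put $d_l=-r$ for $l\notin S$ in \eqref{eq:rep}. Apply this observation to the simplex of times, with $p=\sum_{l\notin S}(t_l-t_{l-1})$, and to the Rayleigh quotient on the unit sphere of $\CC^M$, with $p(u)=\sum_{l\notin S}|u_l|^2$. The limit is \eqref{eq:rep} for $\Sigma_S$ and $H_S$, in increasing order.

Reversing the order of the letters does not change the eigenvalues. Nor does it change the law of the last-passage functional, as one sees by substituting $1-t$ for $t$, since $(-\beta(1-t))_{0\le t\le1}$ has the law of $\beta$. Finally, $S=\{i\}$ gives $d_i\eqd d_i+h_{ii}$.
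\end{proof}

The next lemma is the main step. Its left side is the stationary total content of $M-1$ Brownian queues in tandem (compare \cite{Harrison}), although we need no queueing theory.

\begin{lemma}\label{lem:queue}
Suppose that $H$ represents $\Sigma$. Let $\alpha_1,\dots,\alpha_{M-1}>0$ and $\alpha_M=0$. Then
\begin{equation}\label{eq:queue}
\sup_{0\le t_1\le\cdots\le t_{M-1}<\infty}\ \sum_{i=1}^{M-1}\bigl((B_i-B_{i+1})(t_i)-(\alpha_i-\alpha_{i+1})t_i\bigr)\ \eqd\ \sum_{i=1}^{M-1}\frac{|h_{iM}|^2}{\alpha_i}.
\end{equation}
\end{lemma}

\begin{proof}
Take $H$ independent of $B$. Since $B(1)$ is independent of $\beta$ and of $H$, the identity \eqref{eq:rep} also holds for the random vector
\[
d=B(1)-B_M(1)\one-r\alpha,\qquad r>0.
\]
Here $d_M=0$, and \eqref{eq:LPP} gives
\[
L_\Sigma(d)=\max_{0\le t_1\le\cdots\le t_{M-1}\le1}\ \sum_{i=1}^{M-1}\bigl((B_i-B_{i+1})(t_i)-r(\alpha_i-\alpha_{i+1})t_i\bigr).
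\]
By Brownian scaling, $rL_\Sigma(d)$ has the law of the supremum in \eqref{eq:queue} restricted to $t_{M-1}\le r^2$. This increases to the full supremum as $r\to\infty$.

On the matrix side, let $A=\diag(\alpha_1,\dots,\alpha_{M-1})$ and $h=(h_{iM})_{i<M}$, and write
\[
\diag(d)+H=\begin{pmatrix}R-rA&h\\h^*&0\end{pmatrix},
\]
where $R$ does not depend on $r$. The largest eigenvalue $\lambda_r$ of this matrix is nonnegative and nonincreasing in $r$. For large $r$, the matrix $\lambda_rI-R+rA$ is therefore invertible, and the Schur complement formula gives $\lambda_r=h^*(\lambda_rI-R+rA)^{-1}h$. Hence, almost surely,
\[
r\lambda_r=h^*\Bigl(A+\frac{\lambda_rI-R}{r}\Bigr)^{-1}h\longrightarrow h^*A^{-1}h,
\]
which is the right side of \eqref{eq:queue}.
\end{proof}

It remains to take means in \eqref{eq:queue}. One queue determines each $\EE|h_{ij}|^2$ from $\Sigma$, and two queues show that these numbers coincide.

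\begin{thm}\label{thm:main}
Let $M\ge2$ and let $\Sigma$ be positive semidefinite.
\begin{enumerate}
\item[(i)] If a random Hermitian matrix $H$ represents $\Sigma$, then there exists $c\ge0$ such that $Q\Sigma Q=cQ$ and $\EE|h_{ij}|^2=c$ for all $i<j$.
\item[(ii)] Let $H$ have zero diagonal and independent entries $h_{ij}\sim N(0,v_{ij})_\CC$, $i<j$. Then $H$ represents $\Sigma$ if and only if there exists $c\ge0$ such that $Q\Sigma Q=cQ$ and $v_{ij}=c$ for all $i<j$.
\end{enumerate}
In both statements, $c>0$ if $Q\Sigma Q$ is positive definite on $\one^\perp$.
\end{thm}

\begin{proof}
The last assertion is clear, and (ii) follows from (i) and Corollary~\ref{cor:suff}. To prove (i), set
\[
a_{ij}=\tfrac12(e_i-e_j)^T\Sigma(e_i-e_j),
\]
so that $B_i-B_j$ is a Brownian motion with variance parameter $2a_{ij}$. Recall that, for $\gamma>0$, the variable $\sup_{t\ge0}((B_i-B_j)(t)-\gamma t)$ is exponential with mean $a_{ij}/\gamma$, and is zero if $a_{ij}=0$. By Lemma~\ref{lem:restrict}, we may apply \eqref{eq:queue} to any two letters $i<j$, which gives
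\[
\EE|h_{ij}|^2=a_{ij}.
\]

Next, fix $i<j<k$. We claim that $a_{ik}=a_{ij}$. If $a_{jk}=0$, then $B_j=B_k$ and the claim is immediate, so assume that $a_{jk}>0$. Let $X=B_i-B_j$ and $Y=B_j-B_k$, and for $\eps>0$ set
\[
S_\eps=\sup_{t\ge0}\bigl(Y(t)-\eps t\bigr),\qquad T_\eps=\sup_{0\le s\le t}\bigl(X(s)-s+Y(t)-\eps t\bigr).
\]
Applying \eqref{eq:queue} to the letters $i,j,k$ with $\alpha=(1+\eps,\eps,0)$ gives $\EE T_\eps=a_{ik}/(1+\eps)+a_{jk}/\eps$. Since $\EE S_\eps=a_{jk}/\eps$,
\begin{equation}\label{eq:exact}
\EE(T_\eps-S_\eps)=\frac{a_{ik}}{1+\eps}.
\end{equation}
As in \cite[Lemma 4.4]{HK}, we compare the joint maximum with the two separate ones. If $\tau_\eps$ is the first time at which $S_\eps$ is attained, then
\[
0\le\max_{0\le s\le\tau_\eps}\bigl(X(s)-s\bigr)\le T_\eps-S_\eps\le\sup_{s\ge0}\bigl(X(s)-s\bigr).
\]
As $\eps\downarrow0$, we have $Y(\tau_\eps)\ge S_\eps\uparrow\sup_{t\ge0}Y(t)=\infty$, so $\tau_\eps\to\infty$ almost surely. Thus $T_\eps-S_\eps$ converges almost surely to its upper bound, which does not depend on $\eps$ and has mean $a_{ij}$. Dominated convergence in \eqref{eq:exact} proves the claim.

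By Lemma~\ref{lem:restrict}, the same argument applies to the letters in the order $k,j,i$, and gives $a_{ik}=a_{jk}$. So any two pairs with a common letter have the same value of $a$, and hence all the $a_{ij}$, $i\ne j$, equal one constant $c\ge0$. (For $M=2$ there is only one pair.) The quadratic form of $\Sigma-cI$ then vanishes at every $e_i-e_j$. By polarization, $(e_i-e_M)^T(\Sigma-cI)(e_j-e_M)=0$ for all $i,j$. Since the vectors $e_i-e_M$ span $\one^\perp$, this says that $Q\Sigma Q=cQ$.
\end{proof}

\begin{rem}
The relation $a_{ik}=a_{ij}$ can be written as $2\operatorname{Cov}(X(1),Y(1))=-\operatorname{Var}Y(1)$. For two queues in tandem, this is the skew-symmetry condition of Harrison and Williams \cite{HW} for a stationary density of exponential form, which explains why it emerges from \eqref{eq:queue}.

Two questions are not addressed by this argument. First, the proof uses \eqref{eq:rep} for arbitrarily large $d$, so it does not decide when the single unconditioned variable $\LL(B)$ has a Gaussian representation; counterexamples are given in \cite[Section 5]{HK}. Second, Theorem~\ref{thm:main}(i) does not determine the law of $H$, since conjugation by any random diagonal unitary matrix preserves \eqref{eq:rep}. It would be interesting to describe all the matrices that represent an isotropic covariance.
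\end{rem}

\end{document}
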